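\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[A short proof of a $p$-integrality criterion]{A short proof of the $p$-integrality criterion for $A$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33C70; Secondary 11A63}
\begin{abstract}
Let $p$ be a prime and let $v$ be a vector of $p$-integral rational numbers from $[-1,0]$.
Adolphson and Sperber showed that the normalized $A$-hypergeometric series attached to $v$ is
$p$-integral when $v$ minimizes a certain weight and is $p$-adically unbounded otherwise. We give
a short, self-contained proof. Its only arithmetic ingredients are the rule for subtracting $1$
in base $p$ and the periodicity of the $p$-adic expansion of $v$.
\end{abstract}
\maketitle

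\section{Introduction}

The $p$-adic study of a hypergeometric series usually starts with the question of whether its
coefficients are $p$-integral. Dwork \cite{D} found sufficient conditions for the classical series
in one variable. For $A$-hypergeometric series, Adolphson and Sperber \cite[Theorem~1.5]{AS1}
found a condition that is both necessary and sufficient. The purpose of this note is to simplify
the proof of their theorem.

Fix vectors ${\bf a}_1,\dots,{\bf a}_N\in{\mathbb Z}^n$, let $A$ be the matrix with these columns,
and put $L=\{l\in{\mathbb Z}^N\mid Al={\bf 0}\}$. Fix also a prime $p$ and a root $\pi$ of
$\pi^{p-1}=-p$. We work with the valuation ${\rm ord}_\pi=(p-1)\,{\rm ord}_p$, for which
${\rm ord}_\pi\,\pi=1$.

For $v\in({\mathbb Q}\cap{\mathbb Z}_p)^N$, the indices $i$ such that $v_i\in{\mathbb Z}_{<0}$
form the {\it negative support\/} ${\rm nsupp}(v)$. Write $L_v$ for the set of $l\in L$ with
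${\rm nsupp}(v+l)={\rm nsupp}(v)$. The {\it normalized $A$-hypergeometric series\/} attached to
$v$ is
\begin{equation}\label{series}
\Phi_v(\lambda)=\sum_{l\in L_v}c_l\,\lambda^{v+l},
\end{equation}
where
\begin{equation}\label{coefficient}
c_l=\pi^{l_1+\dots+l_N}\,
\frac{\prod_{l_i<0}v_i(v_i-1)\cdots(v_i+l_i+1)}{\prod_{l_i>0}(v_i+1)(v_i+2)\cdots(v_i+l_i)}.
\end{equation}
We call the vectors $v+l$, $l\in L_v$, the {\it exponents\/} of $\Phi_v$. When ${\rm nsupp}(v)$ is
minimal under inclusion among the sets ${\rm nsupp}(v+l)$, $l\in L$, omitting the powers of $\pi$
gives a formal solution of the $A$-hypergeometric system with parameter $Av$
(Saito-Sturmfels-Takayama \cite[Proposition~3.4.13]{SST}). This minimality is not assumed in what
follows.

Put $R=({\mathbb Q}\cap{\mathbb Z}_p\cap[-1,0])^N$. A positive integer $b$ is a {\it period\/} of
$r\in R$ if $(1-p^b)r\in{\mathbb Z}^N$. Every $r\in R$ has a period, because its denominators are
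prime to~$p$, and a positive multiple of a period is a period. For a vector $s$ of nonnegative
integers, let $w_p(s)$ be the sum of the base-$p$ digits of all its coordinates. The
{\it weight\/} of $r$ is
\[ w(r)=\frac{1}{b}\,w_p\big((1-p^b)r\big), \]
which has the same value for all periods $b$ (see \eqref{periodic} below). Finally, for
$\beta\in{\mathbb Q}^n$ put
\[ R_\beta=\{r\in R\mid Ar=\beta\},\qquad w(R_\beta)=\inf_{r\in R_\beta}w(r). \]

\begin{theorem}[Adolphson-Sperber]\label{main}
Let $v\in R_\beta$. All coefficients of $\Phi_v(\lambda)$ are $p$-integral if and only if
$w(v)=w(R_\beta)$. When $w(v)>w(R_\beta)$, they are $p$-adically unbounded.
\end{theorem}

The simplest earlier proof known to us is the one in \cite[Section~2]{AS2}, a streamlined form of
\cite[Section~2]{AS1}. It truncates the $p$-adic expansion of $v$ to a vector $v^{(b)}$ of
nonnegative integers in order to apply Legendre's formula for ${\rm ord}_p\,t!$. One must then
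compare the falling factorials of $v_i$ and of $v_i^{(b)}$, and show, by a case analysis on the
digits of $v_i$, that $0\leq v_i^{(b)}+l_i<p^b$ for large $b$.

We work with the full expansions instead, and need neither Legendre's formula, nor the comparison,
nor the case analysis. Lemma~\ref{digits} says that the exponents of $\Phi_v$ are the solutions of
$Au=Av$ that arise from $v$ by changing finitely many digits, and that the valuation of a
coefficient is the net change in the digits. Both the finiteness and the valuation come from one
observation about subtracting~$1$. The theorem then follows by overwriting the initial digits of
$v$ with those of another element of $R_\beta$.

The valuation formula in Lemma~\ref{digits} is equivalent to \cite[Corollary~2.8]{AS1}, and the
overwriting is the substitution $l=(1-p^b)(r-v)$ of \cite[Lemma~2.12]{AS1}, read in terms of
digits. What we contribute is the shorter route to these facts. For positive integers, the
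identity \eqref{borrow} is the inductive step in a well-known proof of Legendre's formula (see
Dijkstra \cite{Di}). The net change in the digits of a $p$-adic integer, and its decomposition into
unit steps, appear in a probabilistic setting in Hosten-Janvresse-de la Rue
\cite[Section~2.2]{HJR}. Franc-Gannon-Mason \cite{FGM} used carries in periodic $p$-adic
expansions, by way of Kummer's theorem, to compute valuations for ${}_nF_{n-1}$ and to prove a
dichotomy like that of Theorem~\ref{main} for ${}_2F_1$.

\section{Proof of Theorem \ref{main}}

For $x\in{\mathbb Z}_p^N$ write $x_i=\sum_{j\geq 0}x_{ij}p^j$ with $0\leq x_{ij}\leq p-1$. We
write $x\sim y$ if $x_{ij}=y_{ij}$ for all but finitely many pairs $(i,j)$, and in that case we put
\[ \delta(x,y)=\sum_{i,j}(y_{ij}-x_{ij}). \]
Clearly $\sim$ is an equivalence relation and $\delta(x,z)=\delta(x,y)+\delta(y,z)$. We use the
same notation for elements of ${\mathbb Z}_p$.

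\begin{lemma}\label{digits}
Let $v\in({\mathbb Q}\cap{\mathbb Z}_p)^N$. A vector $u\in{\mathbb Z}_p^N$ is an exponent of
$\Phi_v$ if and only if $u\sim v$ and $Au=Av$. In that case
${\rm ord}_\pi\,c_{u-v}=\delta(v,u)$.
\end{lemma}

\begin{proof}
Let $t\in{\mathbb Z}_p$ be nonzero and let $k={\rm ord}_p\,t$. Subtracting $1$ from $t$ turns its
$k$ initial zeros into $p-1$, lowers the next digit by $1$, and leaves the other digits alone.
Hence
\begin{equation}\label{borrow}
t-1\sim t\quad\text{and}\quad \delta(t-1,t)=1-(p-1)k={\rm ord}_\pi(\pi/t).
\end{equation}

Let $u=v+l$ with $l\in L_v$, so that $Au=Av$. Pass from $v$ to $u$ by taking $|l_i|$ unit steps in
the $i$-th coordinate for each $i$. By \eqref{coefficient}, $c_l$ is a product with one factor for
each step: $\pi/t$ for a step from $t-1$ up to $t$, and $t/\pi$ for a step from $t$ down to $t-1$.
No step has $t=0$, since otherwise exactly one of $v_i$, $u_i$ would be a negative integer. Thus
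\eqref{borrow} applies to every step, and summing over the steps gives $u\sim v$ and
$\delta(v,u)={\rm ord}_\pi\,c_l$.

Conversely, if $u\sim v$ and $Au=Av$, then $u-v$ has integer coordinates and so lies in~$L$. It
lies in $L_v$ because a $p$-adic integer is a negative integer exactly when all but finitely many
of its digits equal $p-1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The elements of $R$ with period $b$ are the vectors
\begin{equation}\label{periodic}
r=\frac{s}{1-p^b}=s+p^bs+p^{2b}s+\cdots,\qquad s\in\{0,1,\dots,p^b-1\}^N.
\end{equation}
The expansion of such an $r$ repeats a block of length $b$, whose digits sum to $w_p(s)=bw(r)$.
So if $b$ is a period of both $r$ and $v$, the vector
\begin{equation}\label{splice}
u=(1-p^b)r+p^bv
\end{equation}
is obtained from $v$ by replacing its first block with that of $r$. Therefore
\begin{equation}\label{change}
u\sim v\quad\text{and}\quad\delta(v,u)=b\big(w(r)-w(v)\big).
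\end{equation}
It is also clear from \eqref{splice} that $Au=\beta$ if and only if $Ar=\beta$.

Suppose that $w(v)=w(R_\beta)$ and let $u$ be an exponent of $\Phi_v$. By Lemma~\ref{digits} we can
choose a period $b$ of $v$ so large that $u$ and $v$ have the same digits in all places $j\geq b$.
Repeating the first $b$ digits of each coordinate of $u$ gives an $r\in R$ of period $b$ that
satisfies \eqref{splice}. Since $Au=\beta$, we have $r\in R_\beta$. The lemma and \eqref{change}
now give ${\rm ord}_\pi\,c_{u-v}=b(w(r)-w(v))\geq 0$.

Otherwise $w(v)>w(R_\beta)$, and there is an $r\in R_\beta$ with $w(r)<w(v)$. For each common
period $b$ of $r$ and $v$, the lemma and \eqref{change} show that \eqref{splice} is an exponent of
$\Phi_v$ whose coefficient has valuation $b(w(r)-w(v))$. As $b$ can be arbitrarily large, the
coefficients are unbounded. In particular, they are not all $p$-integral.
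\end{proof}

{\bf Example:} Take $p=3$, $A=(1\;\;2)$, and $\beta=-1$. The vectors $v=(-1,0)$ and $r=(0,-1/2)$
lie in $R_\beta$. With the lowest digits written first,
\[ v=(222\ldots,\;000\ldots),\qquad r=(000\ldots,\;111\ldots), \]
so $w(v)=2$ and $w(r)=1$. Replacing the first $b$ digits of $v$ with those of $r$ gives the
exponent $(-3^b,(3^b-1)/2)$ of the series
\[ \Phi_v(\lambda)=\sum_{m=0}^\infty\frac{(2m)!}{m!\,\pi^m}\,\lambda_1^{-1-2m}\lambda_2^m, \]
and its coefficient must have valuation $-b$. For $b=1$ and $b=2$ these coefficients are $2/\pi$
and $1680/\pi^4=-560/\pi^2$.

\medskip
{\bf Remark:} For their application to exponential sums, Adolphson and Sperber also determine the
unit part of $c_l$ modulo $p$ \cite[Equation~(2.7)]{AS1}. This is not needed for
Theorem~\ref{main}, but it follows from the same unit steps. With $u=v+l$, their congruence reads
\[ \pi^{-\delta(v,u)}c_l\equiv\prod_{i,j}\frac{v_{ij}!}{u_{ij}!}\pmod p. \]
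Both sides are products over the steps, and reversing a step inverts its contribution, so it is
enough to consider a step from $t-1$ up to $t$. If $k={\rm ord}_p\,t$ and $d$ is the first nonzero
digit of $t$, this step contributes $(-p)^k/t$ on the left and $((p-1)!)^k/d$ on the right. Both
are congruent to the unit $(-1)^k/d$, the latter by Wilson's theorem.

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson and S. Sperber, On the $p$-integrality of $A$-hypergeometric series,
arXiv:1311.5252 (2013).

\bibitem{AS2} A. Adolphson and S. Sperber, On integrality properties of hypergeometric series,
Funct. Approx. Comment. Math. {\bf 65} (2021), no.~1, 7--31; arXiv:1905.03235.

\bibitem{Di} E. W. Dijkstra, Factorizing the factorial, manuscript EWD1041a, E. W. Dijkstra
Archive, University of Texas at Austin.

\bibitem{D} B. Dwork, On $p$-adic differential equations IV. Generalized hypergeometric functions
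as $p$-adic analytic functions in one variable, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973),
295--315.

\bibitem{FGM} C. Franc, T. Gannon, and G. Mason, On unbounded denominators and hypergeometric
series, J. Number Theory {\bf 192} (2018), 197--220; arXiv:1708.04213.

\bibitem{HJR} Y. Hosten, \'E. Janvresse, and T. de la Rue, A central limit theorem for the
variation of the sum of digits, arXiv:2111.05030 (2021).

\bibitem{SST} M. Saito, B. Sturmfels, and N. Takayama, {\it Gr\"obner deformations of
hypergeometric differential equations}, Algorithms and Computation in Mathematics {\bf 6},
Springer-Verlag, Berlin, 2000.

\end{thebibliography}

\end{document}
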